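\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[centering]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SV}{\mathrm{SV}}
\newcommand{\bs}{\backslash}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title[A short proof of non-escape of mass]{A short proof of non-escape of mass for arithmetic quantum limits on hyperbolic $4$-manifolds}
\author{Claude}
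\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    We give a short proof of the theorem of de Faveri and Shem-Tov that Hecke--Maass forms on a congruence quotient of hyperbolic $4$-space lose no mass to the cusp. The argument also doubles the exponent in their bound for the mass high in the cusp.
\end{abstract}

\maketitle


\section{Introduction}

\subsection{Background}

According to the quantum unique ergodicity (QUE) conjecture of Rudnick and Sarnak \cite{RS94}, the $L^2$-mass of Laplace eigenfunctions on a compact negatively curved manifold equidistributes as the eigenvalue grows. Lindenstrauss \cite{Lin06} proved this for Hecke eigenfunctions on compact congruence surfaces. On $\SL_2(\Z)\bs\HH^2$ his method leaves open whether part of the mass can disappear into the cusp. Soundararajan \cite{Sou10} showed that it cannot, and Zaman \cite{Zam12} carried that argument over to quotients of $\HH^3$.

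In dimension $4$ the Hecke relations between Fourier coefficients have an unbounded number of terms, which makes the problem harder. Non-escape of mass in this setting is a theorem of de Faveri and Shem-Tov \cite{dFST24}. Together with work of Shem-Tov and Silberman \cite{STS24}, it leaves concentration on totally geodesic hypersurfaces as the only obstruction to arithmetic QUE, and it is an input to the proof of QUE for Pitale lifts in \cite{dFST26}. To our knowledge the original proof is the only one available. The purpose of this paper is to give a simpler one.

\subsection{Statement of results}

Let $\HH^4=\{z=(x_0,x_1,x_2,y)\in\R^4 \mid y>0\}$, with its hyperbolic metric and Laplacian $\Delta$. The integral translations of $(x_0,x_1,x_2)$ and the inversion $z\mapsto(-x_0,x_1,x_2,y)/\abs{z}^2$ generate a lattice $\Gamma$ of isometries. Put $X=\Gamma\bs\HH^4$, and write $dz$ for the hyperbolic volume on $X$, scaled to have total mass $1$. The Hecke operators at the odd primes, recalled in Section \ref{sec:forms}, generate an algebra $\cH$.

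\begin{theorem}[{\cite[Theorem 1]{dFST24}}]\label{thm:non-escape}
    Let $\phi_j\in L^2(X)$ be unit vectors which are eigenfunctions of both $\cH$ and $\Delta$, with Laplace eigenvalues tending to infinity. Then every weak-* limit of the measures $\abs{\phi_j}^2dz$ has total mass $1$.
\end{theorem}

The proof is quantitative. It shows that a Hecke--Maass cusp form of unit norm has mass
\begin{equation*}
    \ll T^{-1/2}(1+\log T)^{R}
\end{equation*}
above height $T\geq1$, for an absolute constant $R$. The corresponding bound in \cite{dFST24} has $T^{-1/4}$ in place of $T^{-1/2}$. The exponent $1/2$ is the one obtained in \cite{Sou10} for the modular surface.

Apart from the fundamental domain and the Fourier expansion, the only input from the theory of automorphic forms is Pitale's computation \cite{Pit05} of the action of the Hecke operators on Fourier coefficients, which is also the starting point of \cite{dFST24}. No result of \cite{Sou10} or \cite{dFST24} is assumed. All implied constants are absolute.

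\subsection{Sketch of the argument}

Let $A(\beta)$, for $\beta\in\Z^3$, be the Fourier coefficients of a Hecke--Maass cusp form, and let $S(x)$ be the sum of $\abs{A(\beta)}^2$ over $\abs{\beta}^2\leq x$. As in \cite{Sou10, dFST24}, the task is to show that $F(y)=S(x/y)/S(x)$ decays in $y$, uniformly in $x$ and in the form.

\subsubsection{The earlier proofs}

Both papers sort the primes $p\asymp P$ by the dyadic sizes of their Hecke eigenvalues, and sort the indices by the number of such primes (or of their powers) dividing them. Indices with few such divisors are treated by amplification. Those with many are treated by a union bound over long products of primes and an induction on $y$. In dimension $4$ this calls for estimates along the multiples of an arbitrary odd integer, a third Hecke operator, and four separate amplification arguments.

\subsubsection{The present proof}

We do not divide up the indices. Instead we show that $S$ is approximately log-convex, in the manner of a three-circles theorem. To see why this helps, suppose that
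\begin{equation}\label{eq:model}
    F(y)\leq C\max\left(y^{-\delta},\sqrt{F(1)F(y^2)}\right)
\end{equation}
for all $y>1$, where $C\geq 1$. Since $F(1)=1$ and $F$ eventually vanishes, iteration gives $F(y)\leq C^{1+1/2+1/4+\cdots}y^{-\delta}=C^2y^{-\delta}$. Thus the size of $C$ is irrelevant.

The actual inequality (Proposition \ref{prop:convexity}) is a slight variant of \eqref{eq:model}. The Hecke relations at $p$ approximately reproduce $A$ from at most two terms $W_pA$, where $W_p$ is a bounded operator moving coefficients from larger to smaller indices. We pair these terms with a truncation $f$ of $A$, sum over $p\asymp P$, and apply Cauchy--Schwarz. This produces a longer partial sum and the quantity $\Vert\sum_pW_p^*f\Vert^2$. The key point is that $W_q$ commutes with $W_p^*$ for $p\neq q$, so that
\begin{equation*}
    \langle W_p^*f,W_q^*f\rangle=\langle W_qf,W_pf\rangle.
\end{equation*}
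The right side is bounded by a \emph{shorter} partial sum, which is the source of the convexity. The terms with $p=q$ give the error term.

Several ingredients are borrowed. The reduction in Section \ref{sec:comparison}, and the idea of falling back on $p^2$ when the eigenvalue at $p$ is small, are due to Soundararajan. Lemma \ref{lemma:norm} is an operator form of an estimate of de Faveri and Shem-Tov \cite[Lemma 4(c)]{dFST24}, and the weighted supremum in Section \ref{sec:conclusion} is adapted from \cite[Lemma 8]{dFST24}. Expanding the square of a sum over primes is familiar from the Tur\'an--Kubilius inequality and the Daboussi--K\'atai method \cite{Kat86}. What is new here is the convexity inequality and its derivation from commutation.


\section{Preliminaries}

\subsection{Quaternions}

Let $\cO=\Z+\Z i+\Z j+\Z k$ be the ring of Lipschitz quaternions. For a quaternion $\alpha$ with conjugate $\overline{\alpha}$, put $N(\alpha)=\alpha\overline{\alpha}$, $\alpha'=k\alpha k^{-1}$, and $\alpha^*=\overline{\alpha}'$. By Jacobi's four-square theorem, $\cO$ has $8\sum_{m\mid n}m$ elements of norm $n$ when $n$ is odd. The eight elements of norm $1$ are its units.

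Set $\Lambda=\Z+\Z i+\Z j$ and $\Lambda_\R=\R+\R i+\R j$. For $0\neq\alpha\in\cO$ and $\beta\in\Lambda_\R$ define
\begin{equation}\label{eq:rho}
    \rho_\alpha\beta:=\frac{\alpha'\beta\overline{\alpha}}{N(\alpha)}=k\alpha(k^{-1}\beta)\alpha^{-1}.
\end{equation}
The map $\beta\mapsto k^{-1}\beta$ identifies $\Lambda$ with the elements of $\cO$ of trace zero, and turns $\rho_\alpha$ into conjugation by $\alpha$. Hence $\rho_\alpha$ is a linear isometry of $\Lambda_\R$, and
\begin{equation*}
    \rho_\gamma\rho_\alpha=\rho_{\gamma\alpha},\qquad \rho_\alpha^{-1}=\rho_{\overline{\alpha}},\qquad \rho_\alpha\Lambda\subset N(\alpha)^{-1}\Lambda.
\end{equation*}

\subsection{The lattice \texorpdfstring{$\SV_2(\Z)$}{SV2(Z)}}\label{sec:lattice}

We write points of $\HH^4$ as $z=(x,y)$, with $x=x_0+x_1i+x_2j\in\Lambda_\R$. The Vahlen group
\begin{equation*}
    \SV_2(\Z)=\left\{\begin{pmatrix}a&b\\c&d\end{pmatrix}\in M_2(\cO)\ \Big|\ ab^*,cd^*\in\Lambda,\ \ ad^*-bc^*=1\right\}
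\end{equation*}
acts on $\HH^4$ by M\"obius transformations, and its image in the isometry group is $\Gamma$ \cite[Proposition 3.1]{Pit05}. Krieg \cite[Proposition 1]{Kri88} gives the fundamental domain
\begin{equation*}
    \cF=\left\{z\in\HH^4\mid \abs{x_0}\leq\tfrac12,\ \ 0\leq x_1,x_2\leq\tfrac12,\ \ \abs{z}\geq1\right\}.
\end{equation*}
For $T\geq1$ let $\cS_T$ be the part of $\cF$ where $y\geq T$. Its complement in $\cF$ is relatively compact.

If $u$ is a unit, then $\diag(u,u')\in\SV_2(\Z)$ acts by $(x,y)\mapsto(uxu^*,y)$. These maps are the four even sign changes of $(x_0,x_1,x_2)$, so four $\Gamma$-translates of $\cS_T$ tile the box $[-\frac12,\frac12]^3\times[T,\infty)$.

\subsection{Hecke--Maass cusp forms}\label{sec:forms}

A cusp form on $X$ with Laplace eigenvalue $\frac94+r^2$ has an expansion \cite{Maa49}
\begin{equation}\label{eq:fourier}
    \phi(z)=\sum_{0\neq\beta\in\Lambda}A(\beta)\,y^{3/2}K_{ir}\left(2\pi\sqrt{N(\beta)}\,y\right)e\left(\mathrm{Re}(\beta x)\right).
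\end{equation}
Any Laplace eigenfunction in $L^2(X)$ with eigenvalue greater than $\frac94$ is a cusp form. Indeed, its constant term is a combination of $y^{3/2\pm ir}$ with $r>0$, and no non-zero such combination lies in $L^2([1,\infty),y^{-4}dy)$. We extend $A$ by zero to $\Lambda_\R$. Invariance of $\phi$ under the matrices $\diag(u,u')$ gives
\begin{equation}\label{eq:units}
    A(\rho_u\beta)=A(\beta)\qquad\text{for every unit }u.
\end{equation}

For an odd prime $p$, let $T_1(p)$ and $T_2(p)$ be the Hecke operators attached to the $\SV_2(\Z)$-double cosets of $\diag(1,p)$ and $\diag(\hat\alpha,p\hat\alpha')$, where $\hat\alpha\in\cO$ has norm $p$ and has no power divisible by $p$. These operators generate $\cH$. A \emph{Hecke--Maass cusp form} is a cusp form $\phi$ such that
\begin{equation*}
    T_1(p)\phi=p^{3/2}\lambda_1(p)\phi\qquad\text{and}\qquad T_2(p)\phi=p^2\lambda_2(p)\phi
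\end{equation*}
for every odd $p$, with scalars $\lambda_1(p)$ and $\lambda_2(p)$.

We quote \cite[Propositions 5.8 and 5.11]{Pit05}, in the normalization of \cite{dFST24}. Let $\alpha_1,\dots,\alpha_{p+1}$ represent the elements of $\cO$ of norm $p$ modulo left multiplication by units. Then for $0\neq\beta\in\Lambda$,
\begin{align}
    \lambda_1(p)A(\beta)&=A(p\beta)+\frac{1}{\sqrt p}\sum_{m=1}^{p+1}A(\rho_{\alpha_m}\beta)+A(\beta/p),\label{eq:pitale1}\\
    \lambda_2(p)A(\beta)&=\frac{1}{\sqrt p}\sum_{m=1}^{p+1}\left[A(p\rho_{\alpha_m}\beta)+A(p^{-1}\rho_{\alpha_m}\beta)\right]+E_p(\beta)A(\beta).\label{eq:pitale2}
\end{align}
Here $E_p$ is an explicit function with $p^2E_p(\beta)\in\{p^2-1,\,p-1,\,-1,\,-p-1\}$. We need only that $\abs{E_p}\leq1$.


\section{The comparison inequality}\label{sec:comparison}

\subsection{Statement of result}

Given a Hecke--Maass cusp form with expansion \eqref{eq:fourier}, put
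\begin{equation*}
    S(t):=\sum_{\substack{0\neq\beta\in\Lambda\\N(\beta)\leq t}}\abs{A(\beta)}^2.
\end{equation*}
The next result sharpens \cite[Theorem 3]{dFST24}, in which the exponent of $y$ is $1/8$.

\begin{theorem}\label{thm:main}
    For suitable absolute constants $C,R>0$, every Hecke--Maass cusp form on $X$ satisfies
    \begin{equation*}
        S(x/y)\leq C\,\frac{(1+\log y)^R}{y^{1/4}}\,S(x)\qquad\text{for all real }x>0\text{ and }y\geq1.
    \end{equation*}
\end{theorem}

\subsection{Theorem \ref{thm:main} implies Theorem \ref{thm:non-escape}}

This deduction is the one in \cite{Sou10, dFST24}.

\begin{proposition}\label{prop:cusp}
    If $\phi$ is a Hecke--Maass cusp form of unit norm and $T\geq1$, then
    \begin{equation*}
        \int_{\cS_T}\abs{\phi(z)}^2dz\ll\frac{(1+\log T)^R}{T^{1/2}}.
    \end{equation*}
\end{proposition}

\begin{proof}
    Call the integral $I(T)$. Parseval's identity on the box of Section \ref{sec:lattice} gives
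    \begin{align*}
        4\vol(\cF)\,I(T)&=\sum_{0\neq\beta\in\Lambda}\abs{A(\beta)}^2\int_T^\infty\abs{K_{ir}\left(2\pi\sqrt{N(\beta)}\,y\right)}^2\frac{dy}{y}\\
        &=\int_0^\infty S\left(\frac{v^2}{T^2}\right)\abs{K_{ir}(2\pi v)}^2\frac{dv}{v}.
    \end{align*}
    Theorem \ref{thm:main} now yields $I(T)\leq C(1+2\log T)^RT^{-1/2}I(1)$, and $I(1)\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:non-escape}]
    Let $\mu$ be a weak-* limit, so that $\mu(X)\leq1$. Given $T\geq1$, choose a compactly supported continuous $\chi:X\to[0,1]$ which equals $1$ outside $\cS_T$. All but finitely many $\phi_j$ are cusp forms, so Proposition \ref{prop:cusp} gives
    \begin{equation*}
        \mu(X)\geq\int_X\chi\,d\mu\geq1-O\left(T^{-1/2}(1+\log T)^R\right).
    \end{equation*}
    Let $T\to\infty$.
\end{proof}


\section{Two lemmas on quaternionic averages}

We work with functions $f:\Lambda\setminus\{0\}\to\C$, always extended by zero to $\Lambda_\R$. Inner products, norms, and adjoints refer to $\ell^2(\Lambda\setminus\{0\})$. For an invertible linear map $g$ of $\Lambda_\R$, define
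\begin{equation*}
    ([g]f)(\beta):=f(g\beta)\qquad\text{for }0\neq\beta\in\Lambda.
\end{equation*}
On $\ell^2$ the operator $[g]$ has norm at most $1$ and adjoint $[g^{-1}]$. For an odd prime $p$ set
\begin{equation*}
    U_p:=[p],\qquad V_p:=[p^{-1}],\qquad B_p:=\frac{1}{8\sqrt p}\sum_{\substack{\alpha\in\cO\\N(\alpha)=p}}[\rho_\alpha].
\end{equation*}
Then $U_pV_p$ is the identity, $U_p^*=V_p$, and $B_p^*=B_p$.

The triangle inequality gives only $\norm{B_p}\ll\sqrt p$. The improvement below rests on a count found in \cite[Proposition 5.8]{Pit05}, which we reprove.

\begin{lemma}\label{lemma:norm}
    For every odd prime $p$ we have $\norm{B_p}\leq4$.
\end{lemma}

\begin{proof}
    Let $b\in\cO\setminus p\cO$ have trace zero. We claim that at most $16$ elements $\alpha$ of norm $p$ satisfy $\alpha b\overline{\alpha}\in p\cO$. Work in $\cO/p\cO\simeq M_2(\F_p)$, where $N$ becomes the determinant. There $\alpha$ and $\overline{\alpha}$ have rank one and $\alpha\overline{\alpha}=0$, so the image of $\overline{\alpha}$ is $\ker\alpha$. Hence $\alpha b\overline{\alpha}=0$ exactly when $\ker\alpha$ is an eigenline of $b$. Since $p$ is odd, the non-zero traceless matrix $b$ is not scalar, and it has at most two eigenlines. Moreover, if $\gamma$ has norm $p$ and $\ker\gamma=\ker\alpha$, then $\gamma\alpha^{-1}=\gamma\overline{\alpha}/p$ lies in $\cO$, so it is one of the eight units. This proves the claim.

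    For $0\neq\beta\in\Lambda$, let $v(\beta)$ be the largest integer $v$ with $\beta\in p^v\Lambda$. Let $\Omega$ be the set of pairs $(\beta,\alpha)$ with $N(\alpha)=p$ and $\beta,\rho_\alpha\beta\in\Lambda\setminus\{0\}$, and let $\Omega^+$ be the subset on which $v(\rho_\alpha\beta)\geq v(\beta)$. By \eqref{eq:rho} and the claim for $b=p^{-v(\beta)}k^{-1}\beta$, each $\beta$ is the first entry of at most $16$ pairs in $\Omega^+$. Also, each vector equals $\rho_\alpha\beta$ for at most $8(p+1)$ pairs, one for each $\alpha$.

    The involution $(\beta,\alpha)\mapsto(\rho_\alpha\beta,\overline{\alpha})$ of $\Omega$ preserves $\abs{f(\beta)f(\rho_\alpha\beta)}$ and maps $\Omega\setminus\Omega^+$ into $\Omega^+$. So for $f\in\ell^2$, Cauchy--Schwarz gives
    \begin{equation*}
        \abs{\langle B_pf,f\rangle}\leq\frac{2}{8\sqrt p}\sum_{(\beta,\alpha)\in\Omega^+}\abs{f(\beta)f(\rho_\alpha\beta)}\leq\frac{\sqrt{16\cdot8(p+1)}}{4\sqrt p}\norm{f}^2\leq4\norm{f}^2.
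    \end{equation*}
    As $B_p$ is self-adjoint, the lemma follows.
\end{proof}

\begin{lemma}\label{lemma:commute}
    If $p\neq q$ are odd primes, then each of $U_p,V_p,B_p$ commutes with each of $U_q,V_q,B_q$.
\end{lemma}

\begin{proof}
    Let $g$ be $p^{\pm1}$ or $\rho_\alpha$ with $N(\alpha)=p$, and let $h$ be $q^{\pm1}$ or $\rho_\gamma$ with $N(\gamma)=q$. If $\beta$ and $hg\beta$ lie in $\Lambda$, then $g\beta\in p^{-1}\Lambda\cap q^{-1}\Lambda=\Lambda$. Therefore $[g][h]=[hg]$, and likewise $[h][g]=[gh]$. This settles every case in which $g$ or $h$ is a scalar, leaving only $B_p$ and $B_q$.

    Consider the map $(\gamma,\alpha)\mapsto\gamma\alpha$ on the $64(p+1)(q+1)$ pairs with $N(\gamma)=q$ and $N(\alpha)=p$. If $\gamma\alpha=\tilde\gamma\tilde\alpha$, then $\tilde\gamma^{-1}\gamma=\tilde\alpha\alpha^{-1}$ lies in $q^{-1}\cO\cap p^{-1}\cO=\cO$ and is a unit. So the non-empty fibres have exactly eight elements, and the image has $8(p+1)(q+1)$. By Jacobi's theorem, the image consists of all elements of norm $pq$. Thus
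    \begin{equation*}
        B_pB_q=\frac{1}{64\sqrt{pq}}\sum_{\gamma,\alpha}[\rho_{\gamma\alpha}]=\frac{1}{8\sqrt{pq}}\sum_{N(\eta)=pq}[\rho_\eta],
    \end{equation*}
    which is symmetric in $p$ and $q$.
\end{proof}


\section{Recovering Fourier coefficients from larger indices}

Fix a Hecke--Maass cusp form with coefficients $A$. For $t>0$, let $f_t$ be the function which agrees with $f$ where $N(\beta)\leq t$ and vanishes elsewhere. Put $\norm{f}_t:=\norm{f_t}$, so that $S(t)=\norm{A}_t^2$.

We say that an operator $W$ \emph{has ratio $m$} if each value $(Wf)(\beta)$ is a fixed linear combination of the values $f(\delta)$ with $N(\delta)=mN(\beta)$. In that case
\begin{equation}\label{eq:ratio}
    (Wf)_t=W(f_{mt}),\qquad\text{and so}\qquad\norm{Wf}_t\leq\norm{W}\norm{f}_{mt}.
\end{equation}
The operators $U_p$, $B_p$, $V_p$ have ratios $p^2$, $1$, $p^{-2}$ respectively. Ratios multiply under composition, and the zero operator has every ratio.

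The next lemma is our only use of the Hecke relations.

\begin{lemma}\label{lemma:amplifier}
    For each odd prime $p$ there are operators $W_{p,1}$ and $W_{p,2}$ in the algebra generated by $U_p$ and $B_p$, with ratios $p^2$ and $p^4$ respectively, such that for all $t>0$:
    \begin{enumerate}
        \item[(a)] $\norm{A-W_{p,1}A-W_{p,2}A}_t\leq\frac12\norm{A}_t$;
        \item[(b)] $\norm{W_{p,d}}\ll1$ and $\norm{W_{p,d}A}_t\ll\norm{A}_t$ for $d=1,2$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    We drop $p$ from the notation. In view of \eqref{eq:units}, the relations \eqref{eq:pitale1} and \eqref{eq:pitale2} read
    \begin{equation}\label{eq:hecke}
        \lambda_1A=UA+BA+VA,\qquad\lambda_2A=UBA+BVA+EA,
    \end{equation}
    where $E$ acts by multiplication. By Lemma \ref{lemma:norm}, \eqref{eq:ratio}, and $\abs{E}\leq1$, they imply
    \begin{equation}\label{eq:approx}
        \norm{\lambda_1A-UA}_t\leq5\norm{A}_t,\qquad\norm{\lambda_2A-UBA}_t\leq5\norm{A}_t.
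    \end{equation}

    If $\abs{\lambda_1}\geq10$, take $W_1=U/\lambda_1$ and $W_2=0$. Failing that, if $\abs{\lambda_2}\geq10$, take $W_1=UB/\lambda_2$ and $W_2=0$. In both cases $\norm{W_1}\leq1$, and \eqref{eq:approx} gives (a), which in turn gives $\norm{W_1A}_t\leq\frac32\norm{A}_t$.

    If $\abs{\lambda_1},\abs{\lambda_2}<10$, take $W_1=\lambda_1U-UB$ and $W_2=-U^2$, both of norm at most $14$. Applying $U$ to the first relation in \eqref{eq:hecke} gives the exact identity $A=W_1A+W_2A$. By \eqref{eq:approx}, both $\norm{UA}_t$ and $\norm{UBA}_t$ are at most $15\norm{A}_t$. Hence $\norm{W_1A}_t\ll\norm{A}_t$, and the same then holds for $W_2A=A-W_1A$.
\end{proof}


\section{Concluding the proof of Theorem \ref{thm:main}}\label{sec:conclusion}

We can now state the convexity inequality.

\begin{proposition}\label{prop:convexity}
    There is an absolute constant $D>0$ such that for all $t>0$ and $P\geq3$,
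    \begin{equation*}
        S(t)\leq D\left[\frac{\log P}{P}\,S(tP^4)+\sum_{d=1}^2S\left(tP^{2d}\right)^{1/2}S\left(\frac{t}{(P/2)^{2d}}\right)^{1/2}\right].
    \end{equation*}
\end{proposition}

We first deduce the theorem from it.

\begin{proof}[Proof of Theorem \ref{thm:main}]
    Choose $R\geq1$ with $3D(15/16)^{R/2}\leq\frac12$, and put $w(y)=y^{-1/4}(1+\log y)^R$. Fix $x$. We may assume that $S(x)>0$, and we must bound
    \begin{equation*}
        H:=\sup_{y\geq1}\frac{S(x/y)}{w(y)S(x)}
    \end{equation*}
    by an absolute constant. Note that $H$ is finite, because $S(x/y)\leq S(x)$ and $S(x/y)=0$ for $y>x$.

    For $y\leq81$ the quotient is at most $3$. For $y>81$ we apply Proposition \ref{prop:convexity} with $t=x/y$ and $P=y^{1/4}$. Its first term is at most $w(y)S(x)$. The term indexed by $d$ is $S(x/y_-)^{1/2}S(x/y_+)^{1/2}$, where
    \begin{equation*}
        y_-=y^{1-d/2}\geq1,\qquad y_+=4^{-d}y^{1+d/2}\geq1.
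    \end{equation*}
    We have $y_-y_+\geq y^2/16$ and, since $\log y\geq1$,
    \begin{equation*}
        (1+\log y_-)(1+\log y_+)\leq(1+\log y)^2-\left(\tfrac d2\log y\right)^2\leq\tfrac{15}{16}(1+\log y)^2.
    \end{equation*}
    Thus $w(y_-)w(y_+)\leq2(15/16)^Rw(y)^2$. Using $S(x/y_\pm)\leq Hw(y_\pm)S(x)$, we get
    \begin{equation*}
        \frac{S(x/y)}{w(y)S(x)}\leq D\left[1+2\sqrt2\,(15/16)^{R/2}H\right]\leq D+\frac H2.
    \end{equation*}
    Therefore $H\leq\max(3,D+H/2)$, which forces $H\leq\max(3,2D)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:convexity}]
    Let $\cP$ be the set of odd primes in $[P/2,P]$, and let $n=\abs{\cP}$. Chebyshev's estimates give $n\gg P/\log P$. Put $f=A_t$. Every pairing below has a finitely supported entry, so it is a finite sum.

    Since $\langle A,f\rangle=\norm{f}^2=S(t)$, Lemma \ref{lemma:amplifier}(a) shows that $\mathrm{Re}\,\langle W_{p,1}A+W_{p,2}A,f\rangle\geq\frac12S(t)$ for each $p\in\cP$. By \eqref{eq:ratio}, the value of $\langle W_{p,d}A,f\rangle$ does not change when $A$ is replaced by $A_{tP^{2d}}$. Summing over $p$ and passing to adjoints, we obtain
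    \begin{equation}\label{eq:dual}
        \frac n2S(t)\leq\sum_{d=1}^2\Big|\Big\langle A_{tP^{2d}},\sum_{p\in\cP}W_{p,d}^*f\Big\rangle\Big|\leq\sum_{d=1}^2S\left(tP^{2d}\right)^{1/2}\Big\Vert\sum_{p\in\cP}W_{p,d}^*f\Big\Vert.
    \end{equation}

    The operator $W_{p,d}^*$ lies in the algebra generated by $V_p$ and $B_p$. By Lemma \ref{lemma:commute} it commutes with $W_{q,d}$ for $q\neq p$, so that
    \begin{equation*}
        \Big\Vert\sum_{p\in\cP}W_{p,d}^*f\Big\Vert^2=\sum_{p\in\cP}\norm{W_{p,d}^*f}^2+\sum_{\substack{p,q\in\cP\\p\neq q}}\langle W_{q,d}f,W_{p,d}f\rangle.
    \end{equation*}
    Lemma \ref{lemma:amplifier}(b) gives $\Vert W_{p,d}^*f\Vert^2\ll S(t)$ and, together with \eqref{eq:ratio},
    \begin{equation*}
        \norm{W_{p,d}f}^2=\norm{W_{p,d}A}_{t/p^{2d}}^2\ll S\left(\frac{t}{p^{2d}}\right)\leq S\left(\frac{t}{(P/2)^{2d}}\right).
    \end{equation*}
    Consequently
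    \begin{equation*}
        \Big\Vert\sum_{p\in\cP}W_{p,d}^*f\Big\Vert^2\ll n\,S(t)+n^2\,S\left(\frac{t}{(P/2)^{2d}}\right).
    \end{equation*}
    Inserting this in \eqref{eq:dual} and dividing by $n$ gives
    \begin{equation*}
        S(t)\ll\left(\frac{S(t)S(tP^4)}{n}\right)^{1/2}+\sum_{d=1}^2S\left(tP^{2d}\right)^{1/2}S\left(\frac{t}{(P/2)^{2d}}\right)^{1/2}.
    \end{equation*}
    If the first term on the right exceeds the sum over $d$, then $S(t)\ll S(tP^4)/n$. Otherwise $S(t)$ is at most a constant times that sum. Either way the proposition holds.
\end{proof}


\end{document}
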